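\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\eop}{\hfill{$\Box$}\medskip}
\begin{document}
\title{Absence of Self-Similar Collapse and of Massless Lumps for the Maxwell-Dirac Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known whether large smooth solutions of the Maxwell-Dirac equations in $1+3$ dimensions can become singular. The two natural mechanisms are a self-similar collapse and the shrinking of a localised solution of the massless equations. With no assumption of symmetry or smallness, we show that
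\begin{itemize}
\item no singularity forms at the self-similar rate: if $|\psi|\le M|t|^{-3/2}$ in a backward light cone, the solution is smooth up to the vertex;
\item for $m=0$ there is no non-zero isolated system, whatever its dependence on time;
\item a single lump which shrinks monotonically about a timelike curve cannot carry charge into a point, at any rate of shrinking.
\end{itemize}
\end{abstract}

\section{Introduction}

In the Lorenz gauge, with the coupling constant absorbed into the fields, the Maxwell-Dirac equations for a spinor $\psi$ and a real potential $A=(A^0,\mathbf A)$ on $\R^{1+3}$ are
\begin{gather}
i\partial_t\psi=(D+m\beta+V)\psi,\qquad D=-i\alpha\cdot\nabla,\quad V=A^0-\alpha\cdot\mathbf A,\label{dir}\\
\Box A^\mu=j^\mu,\quad \partial_\mu A^\mu=0,\qquad j=(\rho,\jj)=(|\psi|^2,\psi^*\alpha\psi),\label{max}
\end{gather}
where $\Box=\partial_t^2-\Delta$.

The local Cauchy problem was solved by Gross \cite{Gr}, and at almost optimal regularity by D'Ancona, Foschi and Selberg \cite{DFS}. Small localised data give global solutions \cite{CC,Ge,FST,HIS,CL}. Large data give global solutions in one and two space dimensions \cite{Ch,DS}. In three dimensions the large data problem is open. The charge $\int\rho\,dx$ is scale invariant, and the energy has no sign \cite{GS}, so the usual energy arguments say nothing about concentration.

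There is a physical reason to expect collapse. Like charges in negative energy states attract each other, and for $m>0$ this attraction binds stationary lumps \cite{EGS,Ab,CS}. If one discards the positive energy states and the magnetic field, one obtains the boson star equation. That equation has massless lumps \cite{LY}, and its large solutions can blow up \cite{FL}. Its classical counterpart, the attractive relativistic Vlasov-Poisson system, has stable self-similar blow-up \cite{LMR}.

Our starting point is the work of Radford \cite{Ra}, who asked what the full equations allow for an isolated body. He showed that a stationary isolated system, $\psi=e^{-iEt}\phi(x)$, must have $|E|\le m$. This suggests that the field cannot bind itself on scales where the mass is negligible. A collapsing solution has no reason to be stationary, however, so we need results which allow arbitrary dependence on time. Put
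\[ K=\{(t,x):-1\le t<0,\ |x|\le |t|\},\qquad \omega_\lambda(x)=\lambda^{-3/2}\jp{x/\lambda}^{-3/2-\delta},\]
where $\jp{x}=\sqrt{1+|x|^2}$ and $\delta>0$ is arbitrary. The function $\omega_\lambda$ is the envelope of a lump of size $\lambda$ and finite charge. We prove the following.

\medskip
\noindent{\bf Main Theorem} {\em Let $M$ be any constant.

\noindent{\rm (i)} If a solution is smooth on $K$ and $|\psi|\le M|t|^{-3/2}$ there, then $\psi$, $A$ and all their derivatives are bounded on $K$.

\noindent{\rm (ii)} Suppose a solution is smooth on $K$ and
\[ |\psi(t,x)|\le M\omega_{\lambda(t)}(x-\xi(t))+o(|t|^{-3/2}),\]
where $\lambda>0$ is non-increasing and $\xi$ is a timelike $C^1$ curve ending at the vertex. Then $\int_{|x|\le|t|}\rho\,dx\to0$ as $t\to0$.

\noindent{\rm (iii)} Let $m=0$. If a smooth solution on $t\ge0$, with Maxwell data in $\dot H^1\times L^2$, satisfies $|\psi(t,x)|\le M\omega_1(x-vt)$ for some $|v|<1$, then $\psi=0$.}
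\medskip

These statements are theorems 1, 4 and 3 below. To our knowledge they are the first to exclude these mechanisms for large solutions without symmetry. They fall short of global regularity, and \S7 describes what is left.

Part (iii) is the analogue of Coleman's theorem that there are no classical glueballs \cite{Co}, whose proof rests on a positive energy density. We use unique continuation in its place. The treatment of self-similar collapse by vanishing flux and unique continuation follows the pattern of Kenig and Merle \cite{KM}. That bounded solutions with an infinite past tend to be analytic is an idea found in Hale and Raugel \cite{HR}. Unique continuation from infinity for wave equations was developed by Alexakis, Schlue and Shao \cite{ASS,AS}, and non-radiating solutions of energy critical wave equations are classified in \cite{CDKM}. In our problem the Coulomb field is of critical size and is not small, and the spinor decays slowly and is merely bounded. We handle this by averaging in time, which separates the zero frequency from all the others.

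In \S2 we collect some standard facts, and in \S3 we define isolated systems and prove a compactness lemma. Self-similar collapse is treated in \S4. In \S5 we show that there are no massless isolated systems, and in \S6 we draw the consequences. Two weighted estimates for the Dirac-Coulomb operator are proved in the appendices.

\section{The Maxwell-Dirac Equations}

We take $\alpha^k=\mathrm{diag}(\sigma_k,-\sigma_k)$, with $\sigma_k$ the Pauli matrices. We write $r=|x|$ and $n=x/r$, and $\partial$ stands for a derivative in space or time. The current is conserved and $|\jj|\le\rho$. Decreasing $\delta$ weakens our hypotheses, so we assume $0<\delta<\frac12$.

The rescaling
\begin{equation}\psi\mapsto\lambda^{3/2}\psi(\lambda t,\lambda x),\qquad A\mapsto\lambda A(\lambda t,\lambda x)\label{scale}\end{equation}
preserves the charge and the equations, except that $m$ becomes $\lambda m$. A gauge transformation replaces $(\psi,A^0,\mathbf A)$ by $(e^{i\chi}\psi,A^0-\partial_t\chi,\mathbf A+\nabla\chi)$. In terms of $F=\mathbf E+i\mathbf B$, the Maxwell equations read
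\begin{equation}(\partial_t+\sigma\cdot\nabla)(\sigma\cdot F)=\rho-\sigma\cdot\jj.\label{weyl}\end{equation}
So the columns of $\sigma\cdot F$, padded with zeros, satisfy the free massless Dirac equation with a source of size $|j|$. Estimates for $D$ will be applied to $F$ in this way.

The retarded potential of a source $f$ is
\[ Gf(t,x)=\int\frac{f(t-|y|,x+y)}{4\pi|y|}\,dy .\]
We write $G_Lf$ for the same integral over $|y|\le L$. By the energy inequality, $G_L$ maps $L^2_{\rm loc}(\R^4)$ continuously into $H^1_{\rm loc}(\R^4)$.

In a backward cone put $s=-t$, and let $B_s$ be the section $\{t=-s,\ |x|\le s\}$. The charge $q(t)=\int_{B_s}\rho\,dx$ is non-increasing in $t$, since
\begin{equation}q'(t)=-2\int_{\partial B_s}|\Pi\psi|^2,\qquad \Pi=\tfrac12(1+\alpha\cdot n).\label{flux}\end{equation}
If $(i\partial_t-D-S)u=f$ with $S(t,x)$ Hermitian, then for $s<s_1$
\begin{equation}\|u\|_{L^2(B_s)}\le\|u\|_{L^2(B_{s_1})}+\int_s^{s_1}\|f\|_{L^2(B_{s'})}\,ds'.\label{en}\end{equation}
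If $\Box u=f$, the same inequality holds with $\partial u$ in place of $u$. Lastly, if $u$ is smooth on $K$, Kirchhoff's formula gives
\begin{equation}\sup_{B_s}|u|\le C_u+\int_s^1s'\sup_{B_{s'}}|\Box u|\,ds',\label{kir}\end{equation}
where $C_u$ depends only on the data at $t=-1$. Smoothness on $K$ always includes the lateral boundary, but not the vertex.

\section{Isolated Maxwell-Dirac Systems}

\begin{definition}
An {\em isolated system} of size $\lambda$ and velocity $v$, $|v|<1$, is a measurable spinor field on $\R^{1+3}$ such that
\[ |\psi(t,x)|\le M\omega_\lambda(x-vt)\]
for some $M$, and such that (\ref{dir}) holds in the sense of distributions with $A=Gj$.
\end{definition}
{\em Remarks}
\begin{itemize}
\item The decay rate is that of Radford's definition \cite{Ra}, but nothing is assumed about time dependence or derivatives. Unlike \cite{Ra}, we allow no external sources in the interior.
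\item The solitary waves of \cite{EGS,CS} are isolated systems with $m>0$.
\item A boost and a rescaling reduce us to $v=0$, $\lambda=1$. Then $|A|\le C\jp{x}^{-1}$, so $(i\partial_t-D)\psi\in L^\infty_tL^2_x$. Hence $\psi\in C(\R;L^2)$ and $\partial_\mu j^\mu=0$, the charge is constant, and (\ref{max}) holds.
\end{itemize}

Although no derivative is controlled, isolated systems have the following compactness property. The reason is that oscillations leave at the speed of light.

\begin{lemma}\label{comp}
Let $(\psi_k,A_k)$ solve (\ref{dir}), with masses $m_k\to0$, on open sets which exhaust $\R^4$. Let $|v|<1$. Suppose that on every compact set $\Omega$
\begin{gather}
|\psi_k|\le M\omega_1(x-vt)+o(1)\quad\mbox{uniformly as }k\to\infty,\label{c1}\\
\lim_{L\to\infty}\limsup_{k\to\infty}\|A_k-G_Lj_k\|_{L^2(\Omega)}=0.\label{c2}
\end{gather}
Then a subsequence of $\psi_k$ converges in $L^2_{\rm loc}$ to an isolated system with $m=0$ and the same $M$ and $v$.
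\end{lemma}
\pf Pass to a subsequence along which $j_k$ has a weak limit $j$ in $L^2_{\rm loc}$. Then $|j|\le C\omega_1(x-vt)^2$. By Rellich's theorem $G_Lj_k\to G_Lj$ in $L^2_{\rm loc}$, so (\ref{c2}) gives $A_k\to A:=Gj$ in $L^2_{\rm loc}$.

Fix a compact set $\Omega$ and a radius $R$. Since $|v|<1$, for large $T$ the ball $B=\{t=-T,\ |x+vT|\le R\}$ lies strictly inside the backward light cone of each point of $\Omega$. Take a truncated backward cone which contains $\Omega$ and has its base in $t=-T$. Choose a smooth real potential $A'$ within $\epsilon$ of $A$ in $L^2$ of this cone.

Let $u_k$ solve $(i\partial_t-D-V')u_k=0$ with data $1_B\psi_k$ at $t=-T$. The fundamental solution of a Dirac equation with smooth coefficients is smooth off the light cone \cite{Gu}. So the $u_k$ are bounded in $C^1$ near $\Omega$. On the other hand
\[(i\partial_t-D-V')(\psi_k-u_k)=(V_k-V'+m_k\beta)\psi_k ,\]
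and (\ref{en}) and (\ref{c1}) give
\[\limsup_k\|\psi_k-u_k\|_{L^2(\Omega)}\le C_\Omega R^{-\delta}+C_{\Omega,T}\,\epsilon .\]
Taking $R$ large and then $\epsilon$ small, we see that $\{\psi_k\}$ is totally bounded in $L^2(\Omega)$. A subsequence therefore converges in $L^2_{\rm loc}$. Its limit has current $j$ and solves (\ref{dir}) with $m=0$ and $A=Gj$.\eop

\section{No Self-Similar Collapse}

\begin{theorem}\label{typeI}
Let $(\psi,A)$ be a smooth solution of (\ref{dir}), (\ref{max}) on $K$, with any mass $m$. If $|\psi|\le M|t|^{-3/2}$ on $K$, then $\psi$, $A$ and all their derivatives are bounded on $K$.
\end{theorem}
{\em Remarks}
\begin{itemize}
\item Nothing is assumed about the size of $A$, or about the solution outside $K$.
\item The solution need not approach a profile. Discretely self-similar collapse, and irregular collapse at the same rate, are excluded too.
\end{itemize}

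We need two lemmas. The first bounds all derivatives at the self-similar rate.

\begin{lemma}\label{der}
Under the hypotheses of theorem \ref{typeI}, for every $k\ge0$,
\begin{equation}|\partial^k\psi|\le C_ks^{-3/2-k},\qquad|\partial^kA|\le C_ks^{-1-k}.\label{inv}\end{equation}
\end{lemma}
\pf By (\ref{kir}), $|A|\le C/s$. So the functions $\Psi_s(y)=s^{3/2}\psi(-s,sy)$ and $\mathcal A_s(y)=sA(-s,sy)$ are uniformly bounded on the unit ball. There the Gagliardo-Nirenberg inequalities give, for $0\le l\le k$,
\begin{equation}\|\nabla^lf\,\nabla^{k-l}g\|_{L^2}\le C\|f\|_{L^\infty}^{1-l/k}\|f\|_{H^k}^{l/k}\,\|g\|_{L^\infty}^{l/k}\|g\|_{H^k}^{1-l/k}.\label{gn}\end{equation}

Suppose $\Psi_s$ is bounded in $H^{k-1}$, as it is for $k=1$. Then $\|\nabla^lj\|_{L^2(B_s)}\le Cs^{-3/2-l}$ for $l\le k-1$. By (\ref{en}), $\|\nabla^l\partial A\|_{L^2(B_s)}\le Cs^{-1/2-l}$ for the same $l$. Hence $\mathcal A_s$ is bounded in $H^k$.

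Now apply (\ref{en}) to $\nabla^k\psi$, with $S=m\beta+V$. Every term of the source $[\nabla^k,V]\psi$ has at least one derivative on $V$. So by (\ref{gn}) the function $y(s)=\|\nabla^k\Psi_s\|_{L^2}$ satisfies
\[ y(s)\le C+Cs^k\int_s^1(s')^{-k-1}(1+y(s'))^{1-1/k}\,ds'.\]
The right side is sublinear in $\sup_{[s,1]}y$, so $y$ is bounded. This completes the induction.

The Sobolev inequality now gives (\ref{inv}) for the spatial derivatives of $\psi$, $A$ and $\partial_tA$. The equations give the remaining time derivatives.\eop

\begin{lemma}\label{anc}
Let $(\psi,A)$ be a smooth solution with $m=0$ on the infinite cone $\{t<0,\ |x|\le|t|\}$. Suppose (\ref{inv}) holds for all $k$ and all $s>0$, and that $q(t)$ is constant. Then $\psi=0$.
\end{lemma}
\pf We show that $\psi$ is analytic in $x$ up to the boundary of the cone, and that it vanishes there to infinite order.

Let $|u|_s$ be the $H^2$ norm of $y\mapsto u(-s,sy)$ on the unit ball, so that $|uw|_s\le C|u|_s|w|_s$. With $\gamma$ a spatial multi-index, put
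\[ z_k=\frac1{k!}\sup_{s>0}\max_{|\gamma|=k}\left(s^{3/2+k}|\partial^\gamma\psi|_s+s^{1+k}|\partial^\gamma A|_s\right).\]
These numbers are finite. By the Leibniz rule, for $|\gamma|=k$,
\[ s^{5/2+k}|\partial^\gamma(V\psi)|_s+s^{3+k}|\partial^\gamma j|_s\le Ck!\sum_{l=0}^kz_lz_{k-l}.\]
Let $k\ge1$. Apply (\ref{en}), with $S=0$, to estimate the spatial derivatives of $\psi$ and $A$ of orders $k$, $k+1$ and $k+2$. By (\ref{inv}) the terms at $s_1$ vanish as $s_1\to\infty$. Integrating the power of $s'$ produces a factor of at most $2/k$. Thus
\[ z_k\le\frac{C_0}k\Big(\sum_{l=0}^kz_lz_{k-l}+\sum_{l=0}^{k-1}z_lz_{k-1-l}\Big),\]
with $C_0$ independent of $k$. For $k\ge k_0:=\max(2,4C_0z_0)$ the two terms $z_0z_k$ can be absorbed on the left. Let $\epsilon=1/(4C_0)$, and take $R$ so large that $z_l\le\epsilon R^l$ for $1\le l\le k_0$. If $k>k_0$ and this bound holds for $1\le l<k$, then
\[ z_k\le2C_0\epsilon^2R^k+2C_0(\epsilon^2+2z_0\epsilon)R^{k-1}\le\epsilon R^k,\]
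provided $R$ was chosen large enough, independently of $k$. So $z_k\le\epsilon R^k$ for all $k\ge1$, and $\psi$ is real analytic on each closed ball $B_s$.

Next let $\phi_k(x)=(\partial_t^k\psi)(-r,x)$ for $x\ne0$. In the coordinates $(u,x)$, $u=t+r$, the Dirac equation is
\begin{equation}2\Pi\,\partial_u\psi+\alpha\cdot\nabla\psi=-iV\psi,\label{null}\end{equation}
and $\phi_k=\partial_u^k\psi|_{u=0}$. Suppose $\phi_l=0$ for all $l<k$. Then $\Pi\phi_k=0$. For $k=0$ this follows from (\ref{flux}), and for $k\ge1$ from differentiating (\ref{null}) $k-1$ times in $u$. Consequently $\phi_k^*\alpha\phi_k=-|\phi_k|^2n$.

Differentiate (\ref{null}) $k$ times, set $u=0$, multiply by $\phi_k^*$ and take real parts. The result is $\nabla\cdot(|\phi_k|^2n)=0$, so $r^2|\phi_k|^2$ is constant along rays. By (\ref{inv}) it tends to zero as $r\to\infty$. Hence $\phi_k=0$ for every $k$, and by analyticity $\psi=0$.\eop

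\noindent{\em Proof of Theorem \ref{typeI}}. Rescale by (\ref{scale}) along any sequence $\lambda\to0$. By lemma \ref{der}, a subsequence converges smoothly on compact subsets of the infinite cone. The limit has $m=0$. Its charge is constant, because the monotone function $q$ has a limit at $t=0$. By lemma \ref{anc} the limiting spinor vanishes. Thus $s^{3/2}\sup_{B_s}|\psi|\to0$, and then $s\sup_{B_s}|A|\to0$ by (\ref{kir}).

Let $\epsilon_l$ be the supremum of $s^{3/2}|\psi|+s|A|$ on $K_l=K\cap\{2^{-l-1}\le s\le2^{-l}\}$, so that $\epsilon_l\to0$. Interpolation with (\ref{inv}) at order $2k$ gives
\begin{equation}s^{3/2+k}|\partial^k\psi|+s^{1+k}|\partial^kA|\le C_k\epsilon_l^{1/2}\quad\mbox{on }K_l.\label{int}\end{equation}
We apply (\ref{kir}) to the equations
\begin{equation}\Box A=j,\qquad\Box\psi=-i(\partial_t-\alpha\cdot\nabla)\big((m\beta+V)\psi\big),\label{sec}\end{equation}
and obtain
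\[\epsilon_p\le C\sum_{l\le p}2^{l-p}\big(\epsilon_l^{3/2}+2^{-l}\big).\]
So $e_p=2^{p/2}\epsilon_p$ satisfies $e_p\le C+C\sum_{l\le p}2^{(l-p)/2}\epsilon_l^{1/2}e_l$. As $\epsilon_l\to0$, the sequence $e_p$ is bounded. By (\ref{int}), the bounds
\begin{equation}|\partial^k\psi|\le C_k(1+s^{\theta-3/2-k}),\qquad|\partial^kA|\le C_k(1+s^{\theta-1-k})\qquad(k\ge0)\label{gain}\end{equation}
hold with $\theta=\frac14$.

If (\ref{gain}) holds for some $\theta\ge\frac14$, then (\ref{sec}) gives
\[|\Box\partial^k\psi|\le C(1+s^{\theta+1/4-7/2-k}),\qquad|\Box\partial^kA|\le C(1+s^{\theta+1/4-3-k}).\]
By (\ref{kir}), (\ref{gain}) then holds with $\theta+\frac18$. It therefore holds for every $\theta$, and all derivatives are bounded.\eop

\section{No Massless Isolated Systems}

\begin{theorem}\label{liou}
An isolated system with $m=0$ vanishes identically.
\end{theorem}

The proof uses the following estimates, which are established in the appendices. What matters is that they are uniform in the frequency $\nu$, both as $\nu\to0$ and as $|\nu|\to\infty$, and that $Z$ is arbitrary.

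\begin{proposition}\label{carl}
Let $H=D+Z/r$ with $Z$ real, and let $\nu\ne0$ be real. Let $u\in L^2(\R^3;\mathbb C^4)$ vanish for $r<1$, and put $f=(H-\nu)u$.

\noindent{\rm (a)} If $\ell>0$ and $(\ell+\frac12)^2+Z^2$ is not the square of an integer, then
\[\|r^\ell u\|\le C(Z,\ell)\,\|r^{\ell+1}f\|.\]
{\rm (b)} Let $\tau\ge\tau_0(Z,\delta)$, $\mathrm{dist}(\tau,\mathbb Z)\ge\frac14$ and $0\le\mu\le\tau/2$. Put $W=r^{\tau-1/2}\exp(\mu r^{-\delta}/\delta)$. Then
\[\|(1+\mu r^{-\delta})^{1/2}Wu\|\le C(Z,\delta)\,\|rWf\|.\]
In both cases the left side is finite whenever the right side is.
\end{proposition}

Suppose the theorem is false. Then, for some $M$ and some $Q>0$, the set $\mathcal X$ of massless isolated systems with $v=0$, $\lambda=1$, constant $M$ and charge $Q$ is not empty. By lemma \ref{comp}, $\mathcal X$ is compact in $L^2_{\rm loc}$. Time translation is a continuous flow on $\mathcal X$, so by the Krylov-Bogolyubov theorem it has an ergodic invariant probability measure. Let $\E$ be the expectation and $\HH=L^2(\mathcal X)$. The flow acts on $\HH$ as a unitary group $e^{-itN}$, and the kernel of $N$ consists of the constants.

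By a {\em field} we mean a function $u(x)$ with components in $\HH$. Its {\em history} is $e^{-itN}u(x)$, so $i\partial_t$ acts on fields as $N$. We write
\[ u^\circ=\E u,\qquad\tilde u=u-u^\circ,\qquad|u(x)|_\HH^2=\E|u(x)|^2,\qquad\|u\|^2=\int|u|_\HH^2\,dx .\]
The value of the spinor at $t=0$ is a field, again denoted $\psi$, whose history is the solution itself. The same goes for $j$, $A$ and $F$.

By the spectral theorem, the elements of $\HH$ with mean zero can be identified with $L^2(\Sigma)$, for some measure space $\Sigma$, so that $N$ becomes multiplication by a real function $\nu\ne0$. Almost every point of $\Sigma$, which we call a {\em fibre}, turns $\tilde u$ into an ordinary function of $x$. Linear equations with non-random coefficients hold on almost every fibre, with $\nu$ in place of $N$. An $L^2$ estimate which is uniform in $\nu$ can be squared and integrated over $\Sigma$.

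On a fibre,
\begin{equation}\tilde A=\frac{e^{i\nu r}}{4\pi r}*\tilde j.\label{helm}\end{equation}
The outgoing solution of the Helmholtz equation satisfies
\begin{equation}\|\jp{x}^{-1}\nu\tilde A\|+\|\jp{x}^{-1}\nabla\tilde A\|\le C\|\jp{x}\tilde j\|,\label{lap}\end{equation}
with $C$ independent of $\nu$; see \cite{PV}. We also have $\|\jp{x}^{3/2+\delta}\tilde j\|<\infty$, so $\tilde j$ is integrable on almost every fibre.

Our first lemma says that there is no electromagnetic radiation.

\begin{lemma}\label{norad}
On almost every fibre, $\tilde F\in L^2(\R^3)$.
\end{lemma}
\pf The operator $N-D$ is self-adjoint on its maximal domain, and $(N-D)\psi=V\psi$. Let a subscript $h$ denote translation in time by $h$. Then $(N-D)\psi_h=V_h\psi_h$, and therefore
\[\E\int\psi_h^*(V_h-V)\psi\,dx=0.\]
Divide by $h$ and let $h\to0$. This is justified by (\ref{lap}) and the boundedness of $\jp{x}\psi$. We find $\E\int(\rho\,\partial_tA^0-\jj\cdot\partial_t\mathbf A)\,dx=0$.

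Let $\hat\rho$ and $\hat\jj$ be the spatial Fourier transforms of $\tilde\rho$ and $\tilde\jj$ on a fibre. Insert (\ref{helm}), take the real part, and use
\[\frac{\sin\nu r}{4\pi r}=\frac{\nu}{16\pi^2}\int_{S^2}e^{i\nu e\cdot x}\,de .\]
The result is
\[\int_\Sigma\nu^2\int_{S^2}\left(|\hat\rho(\nu e)|^2-|\hat\jj(\nu e)|^2\right)de=0.\]
Conservation of charge gives $\hat\rho(\nu e)=e\cdot\hat\jj(\nu e)$, so the integrand is $-|e\times\hat\jj(\nu e)|^2$. Hence, on almost every fibre, $\nu\hat\jj-\zeta\hat\rho$ and $\zeta\times\hat\jj$ vanish on the sphere $|\zeta|=|\nu|$.

The Fourier transforms of $\tilde{\mathbf E}$ and $\tilde{\mathbf B}$ are these two expressions multiplied by $i/(|\zeta|^2-(\nu+i0)^2)$. Since $\hat\rho,\hat\jj\in H^1$, Hardy's inequality in the variable $|\zeta|-|\nu|$ shows that the products are in $L^2$. (This division argument is Agmon's \cite{Ag}.)\eop

The Lorenz potential may still contain outgoing waves which are pure gauge. We remove them next.

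\begin{lemma}\label{gauge}
There is a real field $\chi$ such that $\phi=e^{i\chi}\psi$ solves the Dirac equation in $x\ne0$ with potential $A^\circ+a$, where
\begin{equation}|a(x)|_\HH\le\frac2r\int_r^\infty r'\,|\tilde F(r'n)|_\HH\,dr'.\label{abd}\end{equation}
\end{lemma}
\pf By (\ref{lap}), $\tilde F$ is locally square integrable. Cut it off near the origin and apply proposition \ref{carl}(a), with $Z=0$, to (\ref{weyl}). This is permitted by lemma \ref{norad}, and gives $\|\jp{x}^{1/2+\delta}\tilde F\|<\infty$. So the real fields
\[ a^0(x)=\int_r^\infty n\cdot\tilde{\mathbf E}(r'n)\,dr',\qquad\mathbf a(x)=\frac1r\int_r^\infty r'\,n\times\tilde{\mathbf B}(r'n)\,dr'\]
are locally square integrable in $x\ne0$, and they satisfy (\ref{abd}). They are the formulae of the Poincar\'e lemma for the dilations $x\mapsto Rx$, $1\le R<\infty$. The term at $R=\infty$ vanishes, since $R^2\tilde F(R\,\cdot)\to0$ in $L^2$ on each annulus. Thus $a$ is a potential for $\tilde F$.

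On each fibre define $\chi$ by $-i\nu\chi=\tilde A^0-a^0$. As $a$ and $\tilde A$ have the same electric field, $\nabla\chi=\mathbf a-\tilde{\mathbf A}$. We must check that $\chi$ is square integrable over $\Sigma$, despite the division by $\nu$.

Let $r_<$ and $r_>$ be the smaller and the larger of $r$ and $|y|$. By (\ref{helm}) and Gauss's law, the mean of $\tilde A^0-a^0$ over the sphere of radius $r$ is
\[\int\left(\frac{\sin\nu r_<}{\nu r_<}\,e^{i\nu r_>}-1\right)\frac{\tilde\rho(y)}{4\pi r_>}\,dy .\]
The bracket is at most $2|\nu|r_>$ in modulus. So the spherical means of $\chi$ are bounded by $\|\tilde\rho\|_{L^1}$, which is square integrable over $\Sigma$. By Poincar\'e's inequality, $\chi$ is a field, and $\chi$, $\nabla\chi$, $N\chi$ are locally square integrable in $x\ne0$.

The imaginary part of $\chi$ has mean zero and time derivative zero, so it vanishes. Almost every history of $\chi$ lies in $H^1_{\rm loc}$ in $x\ne0$, and $\psi$ is bounded. The product rule therefore applies to $e^{i\chi}\psi$.\eop

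By Hardy's inequality along rays, (\ref{abd}) implies
\begin{equation}\|r^{\ell-1}a\|_{r>1}\le C_\ell\|r^\ell\tilde F\|_{r>1}\quad(\ell>\tfrac12),\qquad\|wa\|\le4\|rw\tilde F\|,\label{hardy}\end{equation}
where $w(r)\ge0$ is any non-decreasing weight.

\begin{lemma}\label{static}
$\tilde\phi=0$ and $\tilde F=0$.
\end{lemma}
\pf The mean potential $A^\circ$ is the Newtonian potential of $j^\circ$. The field $\jj^\circ$ is integrable and divergence free, so $\int\jj^\circ dx=0$. Hence $V^\circ=Z/r+O(r^{-1-\delta})$ at infinity, with $Z=Q/4\pi$.

Subtract from the Dirac equation for $\phi$ its mean. Note also that $j$ differs from the non-random current of $\phi^\circ$ by at most $C\omega_1|\tilde\phi|$. For any $r_0>0$ we obtain, in $r\ge r_0$,
\begin{equation}\begin{split}
|(H-N)\tilde\phi|_\HH&\le Cr^{-1-\delta}|\tilde\phi|_\HH+Cr^{-3/2-\delta}|a|_\HH,\\
|\tilde j|_\HH&\le Cr^{-3/2-\delta}|\tilde\phi|_\HH.\end{split}\label{sys}\end{equation}
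We show that $\tilde\phi$ and $\tilde F$ vanish for $r>3r_0$. After a dilation we may take $r_0=1$. Let $\eta(r)$ be smooth and non-decreasing, with $\eta=0$ for $r\le1$ and $\eta=1$ for $r\ge2$. On almost every fibre, proposition \ref{carl} applies to $\eta\tilde\phi$, and with $Z=0$ to $\eta\tilde F$.

Suppose $\|r^\ell\tilde\phi\|<\infty$, as is the case for $\ell=0$. The exponents excluded in part (a) form a discrete set. So (\ref{weyl}) and the second line of (\ref{sys}) give $\|r^{\ell+1/2+\delta/2}\tilde F\|<\infty$. By (\ref{hardy}) and the first line of (\ref{sys}), $\|r^{\ell+1+\delta}(H-N)\eta\tilde\phi\|<\infty$. Hence $\|r^{\ell+\delta/2}\tilde\phi\|<\infty$. By iteration, $\tilde\phi$ and $\tilde F$ are square integrable against every power of $r$.

Now take $\tau\in\mathbb N+\frac14$ large and $\mu=\tau/2$. Use part (b) with the weight $W$ for $\eta\tilde\phi$. For $\eta\tilde F$ use the weight $r^{1/2}W$, which corresponds to $\tau+\frac12$. Put
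\[ P=\|r^{-\delta/2}W\eta\tilde\phi\|+\|r^{1/2-\delta/2}W\eta\tilde F\|<\infty.\]
Both $W$ and $w=\eta r^{-1/2-\delta}W$ are non-decreasing in $r\ge1$. So (\ref{sys}) and (\ref{hardy}) give
\[\sqrt\mu\,P\le C\|r^{-\delta}W\eta\tilde\phi\|+C\|r^{1/2-\delta}W\eta\tilde F\|+CW(2)\le CP+CW(2),\]
with $C$ independent of $\tau$. The term $W(2)$ comes from $\nabla\eta$. For large $\tau$ it follows that $P\le W(2)$, and so
\[\|r^{-\delta/2}\tilde\phi\|_{r>3}+\|\tilde F\|_{r>3}\le W(2)/W(3).\]
The right side tends to zero as $\tau\to\infty$.\eop

\noindent{\em Proof of Theorem \ref{liou}}. By lemma \ref{static}, $a=0$ and $\phi=\phi(x)$ is not random. It has current $j^\circ$ and charge $Q$. It solves $(D+V^\circ)\phi=0$ in $x\ne0$, and hence on $\R^3$ since it is bounded. In particular $\phi\in H^1$. We drop the superscript $\circ$.

The function $\phi(\lambda x)$ solves the same equation with potential $\lambda V(\lambda x)$. By the symmetry of $D$,
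\[\int\phi(\lambda x)^*\big(\lambda V(\lambda x)-V(x)\big)\phi(x)\,dx=0.\]
Here $V$ is $C^1$ and $x\cdot\nabla V$ is bounded. Dividing by $\lambda-1$ and letting $\lambda\to1$ gives $\int\phi^*(V+x\cdot\nabla V)\phi\,dx=0$. Now
\[\int\phi^*V\phi\,dx=I:=\iint\frac{\rho(x)\rho(y)-\jj(x)\cdot\jj(y)}{4\pi|x-y|}\,dx\,dy,\]
and symmetrising in $x$ and $y$ gives $\int\phi^*(x\cdot\nabla V)\phi\,dx=-I/2$. So $I=0$.

The numerator in $I$ is non-negative because $|\jj|\le\rho$, an observation already used in \cite{EGS}. It must therefore vanish almost everywhere. Integrating it gives $Q^2=|\int\jj\,dx|^2=0$, a contradiction.\eop

\section{Persistent and Shrinking Lumps}

Theorem \ref{liou} concerns solutions which exist for all time and have no incoming radiation. By lemma \ref{comp} it also applies to the Cauchy problem.

\begin{theorem}
Let $m=0$, and let $(\psi,A)$ be a smooth solution on $t\ge0$ with $(A,\partial_tA)|_{t=0}\in\dot H^1\times L^2$. If $|\psi(t,x)|\le M\omega_1(x-vt)$ for all $t\ge0$, where $|v|<1$, then $\psi=0$.
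\end{theorem}
\pf Move the origin to $(k,vk)$ and let $k\to\infty$. The potential is the sum of a free wave of finite energy and the retarded potential of $1_{t\ge0}\,j$. The $L^6$ norm of the free wave tends to zero as $t\to\infty$. On compact sets of the new coordinates, the part $|y|>L$ of the retarded integral is $O(1/L)$. So lemma \ref{comp} applies. By the envelope, the limit has the same charge as $\psi$. By theorem \ref{liou} this charge is zero.\eop

\begin{theorem}\label{coll}
Let $(\psi,A)$ be a smooth solution on $K$, with any mass $m$. Let $\lambda:[-1,0)\to(0,\infty)$ be non-increasing, and let $\xi\in C^1([-1,0];\R^3)$ with $\xi(0)=0$ and $|\dot\xi|<1$. Suppose that on $K$
\begin{equation}|\psi(t,x)|\le M\omega_{\lambda(t)}(x-\xi(t))+\epsilon(t)|t|^{-3/2},\label{lump}\end{equation}
where $\epsilon$ is bounded and $\epsilon(t)\to0$ as $t\to0$. Then $q(t)\to0$.
\end{theorem}
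\pf The intervals $I_k=\{t:2^{-k-1}<\lambda(t)\le2^{-k}\}$ partition $[-1,0)$ in increasing order. If $|I_k|\le C2^{-k}$ for all $k$, then $|t|\le4C\lambda(t)$. In that case theorem \ref{typeI} shows that $\psi$ is bounded, so $q(t)\to0$.

Otherwise $2^k|I_k|\to\infty$ along a subsequence. Let $t_k$ be the midpoint of $I_k$, so that $t_k\to0$ and $2^k|t_k|\to\infty$. Move the origin to $(t_k,\xi(t_k))$ and rescale by $2^{-k}$, obtaining $(\psi_k,A_k)$. Since $v_0=\max|\dot\xi|<1$, the rescaled cones exhaust $\R^4$. The masses tend to zero, and (\ref{c1}) holds with $v=\dot\xi(0)$ and a larger $M$.

We check (\ref{c2}). The free wave with the data of $A$ at $t=-1$ is bounded on $K$, so it contributes $O(2^{-k})$ to $A_k$. In $K$ we have $|x-\xi(t)|\le2|t|$, so (\ref{lump}) implies the scale invariant bound $\rho\le C|x-\xi(t)|^{-3}$. For $(t,x)$ in a compact set, the point $(t-|y|,x+y)$ is at distance at least $(1-v_0)|y|-C$ from the rescaled curve. The part $|y|>L$ of the retarded integral is therefore $O(1/L)$.

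By lemma \ref{comp} and theorem \ref{liou}, a subsequence of $\psi_k$ tends to zero in $L^2_{\rm loc}$. For $0\le t\le1$ and large $R$, (\ref{lump}) gives
\[ q(t_k+2^{-k}t)\le\int_{|x|\le R}|\psi_k(t,x)|^2dx+CR^{-2\delta}+o(1).\]
Integrate in $t$, and let $k\to\infty$ and then $R\to\infty$. As $q$ is monotone, its limit is zero.\eop

For $m>0$ isolated systems exist, but they cannot be arbitrarily small compared with the Compton wavelength $1/m$.

\begin{theorem}
Given $M$, $\delta$ and $Q_0>0$, there is $c>0$ with the following property. Every isolated system with $v=0$, constant $M$ and charge at least $Q_0$ has size $\lambda\ge c/m$.
\end{theorem}
\pf If not, rescaling to $\lambda=1$ gives a sequence of such systems with $m_k\to0$. By lemma \ref{comp} a subsequence converges to a massless isolated system of charge at least $Q_0$. This contradicts theorem \ref{liou}.\eop

\section{Discussion}

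The contrast with the boson star equation has a simple explanation. There the kinetic energy has one sign, and a massless lump can sit at a frequency outside the continuous spectrum. The massless Dirac operator has spectrum $\R$, so every non-zero frequency leaks. Zero frequency is then excluded because the interaction $I$ is positive.

The large data problem remains open. Theorem \ref{coll} shows that no charge concentrates, and does not assert smoothness. We do not know whether absence of concentration implies regularity outside the self-similar regime. Nor does the theorem cover lumps nested at several scales, scales which oscillate without bound, or lumps whose velocity fails to converge to a value below that of light.

\section*{Appendix A: Power Weights}

We prove proposition \ref{carl}(a). Expand $ru$ in spinor spherical harmonics (\cite{Th}, \S4.6). This is an orthogonal decomposition into pairs $v=(v_1,v_2)\in L^2(dr)$, labelled by integers $\kappa\ne0$. On each pair the equation $(H-\nu)u=f$ becomes
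\[\frac{dv}{dr}=\Big(\frac\kappa r\,\sigma_3+\Big(\nu-\frac Zr\Big)J\Big)v+f_1,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\]
where $|f_1|$ is the modulus of the corresponding component of $rf$. In both appendices $s=\log r$, a prime denotes $d/ds$, and norms are in $L^2(ds)$. Given a weight $\varphi(s)$, put $w=e^\varphi v$, $g=e^\varphi rf_1$ and $p=\varphi'$. Then
\begin{equation}w'=(p+\kappa\sigma_3+cJ)w+g,\qquad c=\nu e^s-Z.\tag{A.1}\end{equation}
Part (a) is the inequality $\|w\|\le C\|g\|$ for the constant $p=\ell+\frac12$, uniformly in $\kappa$ and $\nu$.

Conjugation by $J$ changes the sign of $\kappa$, and conjugation by $\sigma_3$ changes the sign of $c$. After a translation in $s$, we may therefore assume in this appendix that $\kappa>0$ and $\nu=1$, with $Z$ of either sign. Put
\[ X=|w|^2,\quad Y=|w_1|^2-|w_2|^2,\quad U=2\,\mathrm{Re}\,\bar w_1w_2,\quad T=cX+\kappa U,\]
so that $|Y|,|U|\le X$. Apart from terms containing $g$,
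\begin{equation}\begin{gathered}X'=2pX+2\kappa Y,\qquad Y'=2pY+2\kappa X+2cU,\\ U'=2pU-2cY,\qquad T'=c'X+2pT.\end{gathered}\tag{A.2}\end{equation}

{\em Finiteness}. Take $p=0$ and $g=0$. Then $(T/c)'=-\kappa c'U/c^2$, and $T/c$ is comparable to $X$ for large $s$. As $c'/c^2$ is integrable at infinity, a fundamental matrix and its inverse are bounded as $r\to\infty$. Since $v\in L^2$ and $f_1\in L^1$, variation of constants gives
\begin{equation}|v(r)|\le C(\kappa,s_0)\int_r^\infty|f_1|\,dr'\qquad(r\ge e^{s_0})\tag{A.3}\end{equation}
for any $s_0$. By Hardy's inequality, $r^{\ell+1}f_1\in L^2(dr)$ implies $r^\ell v\in L^2(dr)$, for every $\ell>0$. So in both parts of the proposition $w\in L^2$. Cutting off at large $s$, we may assume that $w$ has compact support.

{\em Large $\kappa$}. Let $\vartheta=\max(1-c/\kappa,0)$, and consider
\[\mathcal Q=\frac T{\max(c,\kappa)}+\frac\vartheta2\,Y .\]
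For $\kappa\ge|Z|$ this form has uniformly bounded coefficients. So the terms of $\mathcal Q'$ containing $g$ are $O(|w||g|)$, and we omit them from the next two displays. Note that $T\ge(c-\kappa)X$, $c'=c+Z>0$ and $2p>1$. Where $c\ge\kappa$,
\[\mathcal Q'=\frac{c'}cX+\Big(2p-\frac{c'}c\Big)\frac Tc\ge\frac12X\]
for large $\kappa$. Where $c\le\kappa$, we have $\kappa-|c|\ge\kappa\vartheta-2|Z|$, and (A.2) gives
\begin{align*}\mathcal Q'&\ge\Big(\frac{c'}{2\kappa}-3p\vartheta+\vartheta(\kappa-|c|)\Big)X\\
&\ge\Big(\frac12-\frac{|Z|}{2\kappa}+\kappa\vartheta^2-\big(3p+2|Z|+\tfrac12\big)\vartheta\Big)X\ge\frac14X\end{align*}
for $\kappa\ge\kappa_0(p,Z)$. Integration over $\R$ gives $\|w\|\le C\|g\|$.

{\em The remaining $\kappa$}. There are finitely many. As $s\to-\infty$, the matrix in (A.1) tends to one with eigenvalues $p\pm\sqrt{\kappa^2-Z^2}$. By hypothesis their real parts are not zero. By the Fourier transform and a perturbation argument, there is $s_0$ such that $\|w\|\le C\|g\|$ for functions supported in $s\le s_0+1$. For general $w$, a cutoff then gives $\|w\|\le C\|g\|+C\|w\|_{L^2(s>s_0)}$. The last term is at most $C\|g\|$, by (A.3) and Hardy's inequality.\eop

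\section*{Appendix B: The Carleman Estimate}

We prove proposition \ref{carl}(b). The weight is convex in $\log r$, with a limiting slope that avoids the integers, as in the elliptic estimates of \cite{KT}. We use (A.1) with general $\kappa$ and $\nu$, for $w$ with compact support in $s\ge0$, and with
\[ p=\tau-\mu e^{-\delta s},\qquad\theta=1+p',\qquad b=\nu e^s,\qquad\Lambda=\sqrt{\tau^2+\kappa^2+b^2}.\]
We must show that $\|\sqrt\theta\,w\|\le C\|g\|$. On $s\ge0$ we have $\tau/2\le p\le\tau$, $\theta\le\tau$ and $\tau-p=p'/\delta$. Constants depend only on $Z$ and $\delta$.

{\em A second order estimate}. Let $\mathcal P=(\partial_s-p)^2+b^2-\kappa^2$. For $y\in H^2$ supported in $s\ge0$ and decaying faster than any exponential, we claim
\begin{equation}\tau\|(1+|b|)y\|^2+\|\sqrt\theta\,\Lambda y\|^2\le C\|\mathcal Py\|^2.\tag{B.1}\end{equation}
The symmetric and antisymmetric parts of $\mathcal P$ are
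\[\mathcal P_+=\partial_s^2+p^2+b^2-\kappa^2,\qquad\mathcal P_-=-2p\partial_s-p'.\]
Integration by parts gives
\[\|\mathcal Py\|^2=\|\mathcal P_+y\|^2+\|\mathcal P_-y\|^2+\int4p'|y'|^2+(4p^2p'+4pb^2-p''')|y|^2\,ds .\]
Since $p'''=\delta^2p'$, it follows that
\begin{equation}\|\mathcal P_+y\|^2+\|\mathcal P_-y\|^2+\int(\tau^2p'+\tau b^2)|y|^2ds\le C\|\mathcal Py\|^2.\tag{B.2}\end{equation}
In particular $\tau\|y'\|\le\|\mathcal P_-y\|+\|p'y\|\le C\|\mathcal Py\|$.

Next, $|\tau^2-\kappa^2|\ge\tau/4$ because $\kappa$ is an integer, and $\tau^2-p^2\le2\tau p'/\delta$. Pairing $\mathcal P_+y$ with $y$ therefore gives
\[\frac\tau4\|y\|^2\le\|\mathcal P_+y\|\,\|y\|+\|y'\|^2+C\int(\tau p'+b^2)|y|^2ds .\]
With (B.2) this yields $\tau\|y\|\le C\|\mathcal Py\|$. Hence $\int\theta(\tau^2+b^2)|y|^2ds\le C\|\mathcal Py\|^2$.

Finally pair $\mathcal Py$ with $\theta y$, and use $|\theta'|,|\theta''|\le\theta$:
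\[\kappa^2\int\theta|y|^2ds\le\tau\|\mathcal Py\|\,\|y\|+C\int\theta(\tau^2+b^2)|y|^2ds .\]
This proves (B.1).

{\em The first order system}. We cannot differentiate $g$, so we first subtract an auxiliary function from $w$. Put
\[\mathcal M=\kappa\sigma_3+(b-Z)J,\qquad L_\pm=\partial_s-p\pm\mathcal M .\]
Then $L_-w=g$ and
\begin{equation}L_+L_-=\mathcal P-2Zb+Z^2-bJ.\tag{B.3}\end{equation}
Let $h$ solve $(L_-+3\Lambda)h=g$, with $h=0$ for $s\le0$. As $J$ is antisymmetric and $p+|\kappa|\le2\Lambda$, we have $|h|'\le-\Lambda|h|+|g|$. So $h$ decays faster than any exponential. Multiplying by $\Lambda|h|$, integrating, and using $\Lambda'\le\Lambda$, we get $\|\Lambda h\|\le2\|g\|$. Also $|h'|\le|g|+C\Lambda|h|$.

Set $y=(w-h)/\Lambda$. Then $L_-(\Lambda y)=3\Lambda h$, so $y\in H^2$ and
\[|y'|\le C(\Lambda|y|+|h|),\qquad|L_+L_-(\Lambda y)|\le C\Lambda(|g|+\Lambda|h|).\]
Moreover $\mathcal P(\Lambda y)=\Lambda\mathcal Py+2\Lambda'(y'-py)+\Lambda''y$, and $|\Lambda'|+|\Lambda''|\le3|b|$. Together with (B.3), these bounds give
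\[|\mathcal Py|\le C\big(|g|+\Lambda|h|+(1+|b|)|y|\big).\]
For large $\tau$ the last term is absorbed by means of (B.1), and we obtain $\|\sqrt\theta\,\Lambda y\|\le C\|g\|$. Since $w=\Lambda y+h$ and $\sqrt\theta\le\Lambda$, we conclude that $\|\sqrt\theta\,w\|\le C\|g\|$.\eop

\end{document}
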